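\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Rotating waves in the disk]{Rotating waves in the disk: the critical exponent ten and almost every angular velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of $\partial_t^2U-\Delta U+mU=|U|^{p-2}U$ in the unit disk which vanish on the boundary and rotate with angular velocity $\alpha>1$. Their profiles solve an equation of mixed type, for which nonradial ground states were known when $2<p<4$, $m$ is large and $\alpha$ belongs to a countable set $\cA$. We prove K\"ubler's conjecture that the energy space embeds compactly into $L^p$ for $p<10$. For $p\ge4$ we show that nonradial ground states exist for all large $m$ if and only if $\alpha\in\cA$ and $p\le 10$, although the embedding fails at $p=10$. Finally, given any $p>2$ and $m\in\R$, we construct nonradial profiles of arbitrarily small energy for almost every $\alpha>1$.
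\end{abstract}
\maketitle

\section{Introduction}

Let $\B\subset\R^2$ be the unit disk, $p>2$ and $m\in\R$. This paper deals with time-periodic real solutions of
\begin{equation}\label{wave}
\partial_t^2U-\Delta U+mU=|U|^{p-2}U\quad\text{in }\R\times\B,\qquad U=0\quad\text{on }\R\times\partial\B .
\end{equation}
In one space dimension, variational methods produce such solutions when period and length are commensurable \cite{Rab,BCN}. Other periods lead to small divisors, see \cite{PY,CW,BB}. Recent variational results on closed manifolds can be found in \cite{MW}.

K\"ubler and Weth \cite{KW} proposed to look for \emph{rotating waves}, which in polar coordinates have the form $U=u(r,\theta-\alpha t)$. The profile $u$ then has to solve
\begin{equation}\label{eq}
Lu:=-\Delta u+\alpha^2\partial_\theta^2u+mu=|u|^{p-2}u\quad\text{in }\B,\qquad u=0\quad\text{on }\partial\B,
\end{equation}
and $U$ depends on time exactly when $u$ is nonradial. The case $\alpha\le1$ is treated in \cite{KW}. We assume $\alpha>1$, so that $L$ changes type on the circle $r=1/\alpha$. Its eigenfunctions are those of the Dirichlet Laplacian, and its eigenvalues are
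\[
\mu_{\ell,k}=j_{\ell,k}^2-\alpha^2\ell^2+m\qquad(\ell\in\N_0,\ k\in\N),
\]
where $j_{\ell,k}$ is the $k$-th positive zero of $J_\ell$. Their distribution is governed by
\[
\rho=\rho(\alpha):=\frac{\gamma(\alpha)}\pi,\qquad \gamma(z):=\sqrt{z^2-1}-\arccos\frac1z .
\]
Put
\[
\cA:=\{\alpha>1:\ \rho(\alpha)=a/b\text{ with coprime }a,b\in\N\text{ and }4\nmid b\}.
\]

For $2<p<4$ and a sequence $\alpha_n\to\infty$, K\"ubler \cite{K1} proved that \eqref{eq} has ground states and that they are nonradial for large $m$. In \cite{K2} he extended this to all $\alpha\in\cA$, again for $2<p<4$, and showed that the eigenvalues accumulate for the other rational values of $\rho$. Existence for those values, and the whole case of irrational $\rho$, were left open there. To our knowledge these are the best available results.

The bound $p<4$ comes from embedding the energy space $E:=D(|L|^{1/2})$, with its graph norm, into $H^{1/2}(\B)$. It is conjectured in \cite[Section 5]{K1} that the true threshold is $10$, the critical exponent found in \cite{KW} for $\alpha=1$. Our first result confirms this.

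\begin{theorem}\label{T1}
Let $\alpha\in\cA$, $m\in\R$ and $p>2$. Then $E\subset L^p(\B)$ if and only if $p<10$, and in this case the embedding is compact.
\end{theorem}

At $p=10$ the failure is only logarithmic, and cancellation between positive and negative eigenvalues keeps $L^{-1}$ bounded from $L^{10/9}$ to $L^{10}$. We therefore use a dual formulation, as in \cite{BCN,EW}. A \emph{solution} of \eqref{eq} is a function $u\in L^p(\B)$ with $\la u,Le\ra=\la|u|^{p-2}u,e\ra$ for all eigenfunctions $e$. Its \emph{energy} is $(\frac12-\frac1p)\|u\|_p^p$. Let $p'=p/(p-1)$, and let $\mathcal G$ consist of the functions $g\in L^{p'}(\B)$ which have finitely many angular Fourier modes and are orthogonal to $\ker L$. For such $g$, let $Kg\in H^1_0(\B)$ be the solution of $Lw=g$ orthogonal to $\ker L$. We set
\[
\Lambda:=\sup_{g\in\mathcal G\setminus\{0\}}\frac{\la g,Kg\ra}{\|g\|_{p'}^2}\in(0,\infty],\qquad
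c_{\alpha,m}:=\Big(\frac12-\frac1p\Big)\Lambda^{-\frac p{p-2}} .
\]
No nonzero solution has energy below $c_{\alpha,m}$, and we call one with this energy a \emph{ground state}. In the setting of \cite{K1,K2} this is the notion used there, see Remark~\ref{compare}.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] If $\alpha\in\cA$ and $2<p<10$, then \eqref{eq} has a ground state for every $m\in\R$.
\item[(ii)] If $\alpha\in\cA$ and $2<p\le10$, there is $m_0$ such that for $m>m_0$ ground states exist and all of them are nonradial.
\item[(iii)] If $\alpha\in\cA$, $p>10$, $m\in\R$, or if $\alpha\notin\cA$, $p\ge4$, $m\ge0$, then $c_{\alpha,m}=0$. Hence there is no ground state.
\end{itemize}
\end{theorem}

For $p\ge4$ this determines all pairs $(\alpha,p)$ for which the conclusion of \cite{K1,K2} holds for large $m$. Part (iii) does not exclude other solutions, however. Our last result provides them, for almost every velocity and with no upper bound on $p$.

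\begin{theorem}\label{T3}
Let $m\in\R$.
\begin{itemize}
\item[(i)] Let $p>2$. For almost every $\alpha>1$, problem \eqref{eq} has a sequence of nonradial solutions in $H^1_0(\B)\cap C(\overline\B)$ whose energies tend to zero. In particular, for these $\alpha$ no nonzero solution has least energy.
\item[(ii)] Let $2<p<10$. Whenever $\rho(\alpha)$ is rational, \eqref{eq} has infinitely many nonradial solutions, no two of which differ by a rotation.
\end{itemize}
\end{theorem}

For (i) we bifurcate from an eigenfunction of high angular frequency $q$, with $\alpha$ as parameter. The treatment of small divisors follows ideas of Craig and Wayne \cite{CW} and Berti and Bolle \cite{BB}: the resonant modes are far apart, and parameters are removed scale by scale. Two features are specific to our problem. The nonlinearity may be barely better than $C^1$, and the estimates must be uniform in $q$, although the eigenfunctions grow like $q^{1/6}$ near $r=1/\alpha$. This uniformity lets us pass from positive to full measure by a density argument of the kind used by Cassels \cite{Cas}.

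We do not know whether nonradial solutions exist for \emph{every} $\alpha$, $m$ and $p$. The null set in (i) may depend on $m$ and $p$. We also leave open whether ground states exist for all $m$ when $p=10$.

Section~\ref{S2} recalls the asymptotics of Bessel functions, and Section~\ref{S3} applies them to the spectrum. Theorem~\ref{T1} is proved in Section~\ref{S4}, Theorems~\ref{T2} and~\ref{T3}(ii) in Section~\ref{S5}, and Theorem~\ref{T3}(i) in Section~\ref{S6}.

\section{Preliminaries}\label{S2}

We write $u=\sum_{\ell\in\Z}u_\ell(r)e^{i\ell\theta}$ and let $P_N$ be the projection onto the modes $|\ell|\le N$. Norms and scalar products of functions of $r$ refer to the measure $r\,dr$ on $(0,1)$. On the modes $\pm\ell$ the operator $L$ acts as
\[
H_\ell=-\partial_r^2-r^{-1}\partial_r+\ell^2r^{-2}-\alpha^2\ell^2+m,
\]
with orthonormal eigenfunctions $R_{\ell,k}(r)=\sqrt2\,J_\ell(j_{\ell,k}r)/|J_\ell'(j_{\ell,k})|$. The letters $c,C$ denote positive constants, and $\asymp$ means comparability up to such constants. For $\ell\ge1$ one has $j_{\ell,k}>\ell$ and $j_{\ell,k+1}-j_{\ell,k}>\pi$, see \cite[Chapter XV]{Wat}. Hence
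\begin{equation}\label{gap}
\mu_{\ell,k+1}-\mu_{\ell,k}\ge2\pi\ell .
\end{equation}

The following expansions are due to Debye and Olver, see \cite[Chapters 10, 11]{Olv} and \cite[\S\S10.19(ii), 10.20(i), 10.21(viii)]{DLMF}.

\begin{proposition}\label{bessel}
Let $\beta(z)=\frac1{24}(3z^2+2)(z^2-1)^{-3/2}$. As $\ell\to\infty$, the following hold.
\begin{itemize}
\item[(i)] Uniformly for $z$ in compact subsets of $(1,\infty)$,
\[
J_\ell(\ell z)+iY_\ell(\ell z)=\sqrt{\tfrac2{\pi\ell}}\,(z^2-1)^{-\frac14}\,e^{i(\ell\gamma(z)-\frac\pi4-\beta(z)/\ell)}\big(1+O(\ell^{-2})\big).
\]
\item[(ii)] If $k/\ell$ stays in a compact subset of $(0,\infty)$, or equivalently $z=j_{\ell,k}/\ell$ stays in a compact subset of $(1,\infty)$, then
\[
\ell\gamma(z)=\pi(k-\tfrac14)+\beta(z)/\ell+O(\ell^{-2}).
\]
\item[(iii)] Define $\zeta$ by $\frac23(-\zeta)^{3/2}=\gamma(z)$ for $z\ge1$ and $\frac23\zeta^{3/2}=\int_z^1s^{-1}\sqrt{1-s^2}\,ds$ for $0<z\le1$. It is smooth with $\zeta'<0$. Put $x=\ell^{2/3}\zeta(z)$, $\chi=(4\zeta/(1-z^2))^{1/4}$ and $e_\pm(x)=(1+|x|)^{-1/4}\exp(\pm\frac23\max\{x,0\}^{3/2})$. Uniformly for $z>0$,
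\begin{align*}
J_\ell(\ell z)&=\ell^{-1/3}\chi\big(\Ai(x)+O(\ell^{-1})e_-(x)\big),\\
Y_\ell(\ell z)&=-\ell^{-1/3}\chi\big(\Bi(x)+O(\ell^{-1})e_+(x)\big).
\end{align*}
\end{itemize}
\end{proposition}

Set $a_\ell(z):=\ell^{-1/2}(|z-1|+\ell^{-2/3})^{-1/4}$, so that $\ell^{-1/3}\chi(1+|x|)^{-1/4}\le Ca_\ell(z)$. Since $|\Ai|\le Ce_-$, $|\Bi|\le Ce_+$ and $\zeta$ decreases, (iii) gives for large $\ell$
\begin{equation}\label{upper}
|J_\ell(\ell z)|\le Ca_\ell(z),\qquad |J_\ell(\ell z)Y_\ell(\ell z')|\le Ca_\ell(z)a_\ell(z')\quad(0<z\le z').
\end{equation}
Since $\Bi(0)=\sqrt3\Ai(0)>0$, there is also $\eta>0$ such that for large $\ell$
\begin{equation}\label{lower}
-Y_\ell(\ell z)\ge\tfrac32J_\ell(\ell z)\ge c\ell^{-1/3}\qquad\text{if }|z-1|\le\eta\ell^{-2/3}.
\end{equation}

The quantity
\[
M_p(\ell):=\int_0^1(s+\ell^{-2/3})^{-p/4}ds
\]
is comparable to $1$, $\log\ell$ and $\ell^{(p-4)/6}$ for $p<4$, $p=4$ and $p>4$, respectively. In all cases $M_p(\ell)\ge c\max\{1,\ell^{(p-4)/6}\}$. Eigenfunction bounds like the next ones are standard; compare \cite{Che}.

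\begin{lemma}\label{efun}
Let $\ell$ be large and let $j_{\ell,k}/\ell$ lie in a fixed compact subset of $(1,\infty)$. Then
\[
|R_{\ell,k}(r)|\le C\big(|r-\ell/j_{\ell,k}|+\ell^{-2/3}\big)^{-1/4},\qquad \|R_{\ell,k}\|_p^p\asymp M_p(\ell),
\]
and $R_{\ell,k}(r)\ge c\ell^{1/6}$ if $|rj_{\ell,k}/\ell-1|\le\eta\ell^{-2/3}$.
\end{lemma}

\begin{proof}
Write $j=j_{\ell,k}$. The Wronskian identity and Proposition~\ref{bessel}(i) give $|J_\ell'(j)|=2/(\pi j|Y_\ell(j)|)\asymp\ell^{-1/2}$. So \eqref{upper} and \eqref{lower} imply everything except the lower bound for the norm. For $r\in[\ell/j,1]$ the variable $x=\ell^{2/3}\zeta(jr/\ell)$ runs through an interval $[-X,0]$, and $X\asymp|dx/dr|\asymp\ell^{2/3}$. The asymptotics of $\Ai$ give $\int_{-X}^0|\Ai|^p\asymp\int_{-X}^0e_-^p$. Hence Proposition~\ref{bessel}(iii) yields $\|R_{\ell,k}\|_p^p\ge c\ell^{p/6-2/3}\int_0^X(1+x)^{-p/4}dx\asymp M_p(\ell)$.
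\end{proof}

\section{Spectral Asymptotics}\label{S3}

We call $(\ell,k)$ \emph{central} if $\ell\ge1$ and $|j_{\ell,k}/\ell-\alpha|\le(\alpha-1)/2$. All but finitely many noncentral pairs satisfy $|\mu_{\ell,k}|\ge cj_{\ell,k}^2$. Put
\[
\xi_{\ell,k}:=k-\tfrac14-\rho\ell,\qquad\Gamma:=\frac{2\pi\alpha^2}{\sqrt{\alpha^2-1}},\qquad\Theta:=\frac{\alpha^2(3\alpha^2+2)}{12(\alpha^2-1)^2}.
\]
Note that $\Theta$ is positive and strictly decreasing in $\alpha$.

\begin{lemma}\label{eval}
Fix $m$ and let $\ell$ be large. Pairs with $|\xi_{\ell,k}|\le c\ell$ are central. For central pairs, $\xi=\xi_{\ell,k}$ satisfies $|\xi|\le C\ell$ and
\begin{gather}
|j_{\ell,k}-\alpha\ell|\le C(|\xi|+\ell^{-1}),\qquad 1+|\mu_{\ell,k}|\asymp1+\ell|\xi|,\label{size}\\
\mu_{\ell,k}=\Gamma\ell\xi+\Theta+m+O(\xi^2+\ell^{-1}).\label{exp}
\end{gather}
The constants are locally uniform in $\alpha>1$.
\end{lemma}

\begin{proof}
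With $h=j_{\ell,k}/\ell-\alpha$, Proposition~\ref{bessel}(ii) reads
\[
\ell\big(\gamma(\alpha+h)-\gamma(\alpha)\big)=\pi\xi+\beta(\alpha+h)/\ell+O(\ell^{-2}).
\]
We have $\gamma'(z)=\sqrt{z^2-1}/z>0$ and $\mu_{\ell,k}=\ell^2h(2\alpha+h)+m$. So the mean value theorem gives all claims up to \eqref{size}. Taylor expansion gives $\ell^2\gamma'(\alpha)h=\pi\ell\xi+\beta(\alpha)+O(\xi^2+\ell^{-1})$, which implies \eqref{exp}.
\end{proof}

The two rational cases in the next lemma were distinguished in \cite{K2}.

\begin{lemma}\label{arith}
\begin{itemize}
\item[(i)] Let $\rho=a/b$. If $4\nmid b$ or $b\mid\ell$, then $|\xi_{\ell,k}|\ge1/(4b)$.
\item[(ii)] If $\alpha\notin\cA$, there are $0<A_1<A_2$ and central pairs with arbitrarily large $\ell$ such that $A_1\le j_{\ell,k}^2-\alpha^2\ell^2\le A_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $4\nmid b$, the integer $4b\xi_{\ell,k}\equiv-b\pmod4$ is nonzero. If $b\mid\ell$, then $\xi_{\ell,k}\in\Z-\frac14$.

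(ii) If $\rho=a/b$ in lowest terms and $4\mid b$, the congruence $a\ell\equiv-b/4\pmod b$ yields infinitely many pairs with $\xi_{\ell,k}=0$. If $\rho$ is irrational, take reduced fractions with $|\rho-a/b|<b^{-2}$ and $b\to\infty$. The numbers $a\ell/b$ with $b<\ell\le2b$ cover $b^{-1}\Z$ modulo $1$. So we can choose such an $\ell$ and some $k$ with $|k-\frac14-a\ell/b-4/b|\le1/b$. Then $|\xi_{\ell,k}-4/b|\le3/b$, and $1\le\ell\xi_{\ell,k}\le14$. In both cases \eqref{exp} gives the claim.
\end{proof}

\section{Embeddings and Resolvent Estimates}\label{S4}

In this section $\rho=a/b$ is rational and in lowest terms. An \emph{admissible class} is either the class of all functions, provided $\alpha\in\cA$, or the class defined by
\begin{equation}\label{anti}
u(r,\theta+\pi/q)=-u(r,\theta)
\end{equation}
for a multiple $q$ of $b$. Condition \eqref{anti} means that only modes $\ell=nq$ with odd $n$ occur. By Lemmas~\ref{eval} and~\ref{arith}(i), $\ker L$ is finite-dimensional in each admissible class.

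The Sobolev embedding $H^{1/2-1/p}(S^1)\subset L^p(S^1)$ and Minkowski's inequality give the first of the inequalities
\begin{equation}\label{sob}
\|u\|_p^2\le C\sum_\ell(1+|\ell|)^{1-\frac2p}\|u_\ell\|_p^2,\qquad
\sum_\ell(1+|\ell|)^{\frac2p-1}\|g_\ell\|_{p'}^2\le C\|g\|_{p'}^2 .
\end{equation}
The second follows from the first by duality.

\begin{proposition}\label{compact}
For $p<10$, the functions of $E$ in an admissible class embed compactly into $L^p(\B)$.
\end{proposition}

\begin{proof}
We may assume $4<p<10$. On the span of the noncentral eigenfunctions, the norm of $E$ controls that of $H_0^1(\B)$, which embeds compactly. It remains to consider $u$ composed of central eigenfunctions, of which there are finitely many for each $\ell$.

For large $\ell$ in the class, Lemmas~\ref{eval} and~\ref{arith}(i) give $\sum_k|\mu_{\ell,k}|^{-1}\le C\ell^{-1}\log\ell$, where the sum runs over central pairs. By the Cauchy--Schwarz inequality and Lemma~\ref{efun}, the function $u_\ell=\sum_kd_{\ell,k}R_{\ell,k}$ satisfies
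\[
\|u_\ell\|_p^2\le C\ell^{\frac13-\frac4{3p}}\,\ell^{-1}\log\ell\,\sum_k|\mu_{\ell,k}||d_{\ell,k}|^2 .
\]
Now \eqref{sob} yields $\|u-P_Nu\|_p^2\le CN^{\frac13-\frac{10}{3p}}\log N\,\|u\|_E^2$. The exponent is negative, so the embedding is a norm limit of operators of finite rank.
\end{proof}

For the endpoint we use the Green function of $H_\ell$. For large $\ell$ put $\kappa=\sqrt{\alpha^2\ell^2-m}=\alpha\ell+O(\ell^{-1})$. If $J_\ell(\kappa)\ne0$, the kernel of $H_\ell^{-1}$ is symmetric and is given for $r\le s$ by
\begin{equation}\label{green}
G_\ell(r,s)=\frac\pi2J_\ell(\kappa r)\big(T_\ell J_\ell(\kappa s)-Y_\ell(\kappa s)\big),\qquad
T_\ell:=\frac{Y_\ell(\kappa)}{J_\ell(\kappa)}=\tan\Big(\pi\rho\ell-\frac\pi4+o(1)\Big).
\end{equation}
The last equality is Proposition~\ref{bessel}(i).

\begin{proposition}\label{endpoint}
Let $\alpha\in\cA$. There is $C_0$, depending only on $\alpha$, such that for every $m\in\R$ we can write $K=K_1+K_2$, where $K_1:L^{10/9}\to L^{10}$ is compact and $\|K_2\|_{L^{10/9}\to L^{10}}\le C_0$.
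\end{proposition}

\begin{proof}
By Lemma~\ref{arith}(i), $\rho\ell+\frac14$ has distance at least $1/(4b)$ from $\Z$. So there is $N=N(\alpha,m)$ such that $|T_\ell|\le C$ and $1\le\kappa/\ell\le2\alpha$ for $\ell>N$. Here and below, $C$ depends only on $\alpha$. By \eqref{upper},
\[
|G_\ell(r,s)|\le Ca_\ell(\kappa r/\ell)\,a_\ell(\kappa s/\ell).
\]
H\"older's inequality gives $\|H_\ell^{-1}\|_{L^{10/9}\to L^{10}}\le C\ell^{-1}M_{10}(\ell)^{1/5}\le C\ell^{-4/5}$. Using both parts of \eqref{sob}, we find for $K_2=K(1-P_N)$ that
\[
\|K_2g\|_{10}^2\le C\sum_{|\ell|>N}|\ell|^{\frac45-\frac85}\|g_\ell\|_{10/9}^2\le C\|g\|_{10/9}^2 .
\]
The operator $K_1=KP_N$, extended by zero on $\ker L$, maps $H^{-1}(\B)$ to $H_0^1(\B)$. It is therefore compact from $L^{10/9}$ to $L^{10}$.
\end{proof}

\begin{proposition}\label{sharp}
Let $\alpha\in\cA$ and $m\in\R$. Then $\Lambda=\infty$ for $p>10$, and $E\not\subset L^{10}(\B)$.
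\end{proposition}

\begin{proof}
For small fixed $\eta'>0$ and large $N$, let $V=\{r:|r-1/\alpha|\le\eta'N^{-2/3}\}$ and
\[
g=\mathbf 1_V(r)\sum_{N<\ell\le2N,\ b\mid\ell}\cos\ell\theta .
\]
The sum is bounded by $C\min\{N,|\sin(b\theta/2)|^{-1}\}$, so its $L^{p'}$ norm is at most $CN^{1/p}$. Hence
\begin{equation}\label{gnorm}
\|g\|_{p'}^2\le CN^{-\frac43+\frac{10}{3p}}.
\end{equation}
For the frequencies in the sum we have $T_\ell=-1+o(1)$. Thus $g\in\mathcal G$, and \eqref{lower} and \eqref{green} give $G_\ell\ge cN^{-2/3}$ on $V\times V$. It follows that $\la g,Kg\ra\ge cN\cdot N^{-2/3}N^{-4/3}=c/N$. Together with \eqref{gnorm}, this proves $\Lambda=\infty$ for $p>10$.

Next, for these $\ell$ let $k=\rho\ell+i$ with $1\le i\le\eta'N^{1/3}$. If $\eta'$ is small enough, Lemmas~\ref{efun} and~\ref{eval} give $R_{\ell,k}\ge cN^{1/6}$ on $V$ and $1+|\mu_{\ell,k}|\le CNi$. So the norm of $g$ in the dual of $E$ satisfies
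\[
\|g\|_{E^*}^2\ge cN\sum_{i\le\eta'N^{1/3}}\frac{(N^{1/6}N^{-2/3})^2}{Ni}\ge c\,\frac{\log N}N,
\]
whereas $\|g\|_{10/9}^2\le C/N$. Hence $E$ does not embed continuously into $L^{10}$. By the closed graph theorem it is not contained in $L^{10}$.
\end{proof}

Propositions~\ref{compact} and~\ref{sharp} prove Theorem~\ref{T1}.

\section{Dual Characterization of Ground States}\label{S5}

Let $u\ne0$ be a solution, for any $\alpha>1$ and $p>2$, and put $g=|u|^{p-2}u$. Then $P_Ng\in\mathcal G$, and $P_Ng\to g$ in $L^{p'}$ by the theorem of M.~Riesz. Moreover, $\la P_Ng,KP_Ng\ra=\la P_Ng,u\ra\to\|u\|_p^p$. Hence $\|u\|_p^p\le\Lambda\|u\|_p^{2(p-1)}$, which says that the energy of $u$ is at least $c_{\alpha,m}$.

The next result is a compactness threshold in the spirit of \cite{BN}. In its statement, $K$ and $\Lambda$ are restricted to the given class.

\begin{proposition}\label{attain}
Consider an admissible class. Suppose that $K=K_1+K_2$ as operators $L^{p'}\to L^p$, where $K_1$ is compact and $\|K_2\|<\frac{p'-1}2\Lambda$. Then the class contains a nonzero solution of energy $(\frac12-\frac1p)\Lambda^{-p/(p-2)}$.
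\end{proposition}

\begin{proof}
Let $X$ be the space of $L^{p'}$ functions in the class which are orthogonal to $\ker L$. The elements of $\mathcal G$ in the class are dense in $X$. Take a maximizing sequence $g_i\in X$ with $\|g_i\|_{p'}=1$. We may assume that $h_i:=g_i-g\rightharpoonup0$ for some $g\in X$, and that $\|h_i\|_{p'}^2\to d$.

By \cite[Proposition 3]{BCL}, all $x,y\in L^{p'}$ satisfy
\[
\|x+y\|_{p'}^2+\|x-y\|_{p'}^2\ge2\|x\|_{p'}^2+2(p'-1)\|y\|_{p'}^2 .
\]
With $x=g+h_i/2$ and $y=h_i/2$, weak lower semicontinuity gives $\|g\|_{p'}^2\le1-\frac{p'-1}2d$. Therefore
\[
\Lambda=\la g,Kg\ra+\lim_{i\to\infty}\la h_i,K_2h_i\ra\le\Lambda\Big(1-\frac{p'-1}2d\Big)+\|K_2\|d .
\]
This forces $d=0$, so $g$ is a maximizer.

The function $w=|g|^{p'-2}g$ belongs to the class, and $Kg-\Lambda w$ annihilates $X$. Hence $Kg-\Lambda w\in\ker L$. It follows that $u=\Lambda^{-1/(p-2)}w$ is a solution with $\|u\|_p^p=\Lambda^{-p/(p-2)}$.
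\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2}(i) and~\ref{T3}(ii)]
Let $p<10$. In every admissible class, $K$ factors as $L^{p'}\to E^*\to E\to L^p$, so it is compact by Proposition~\ref{compact}. Thus Proposition~\ref{attain} applies with $K_2=0$. The class of all functions gives Theorem~\ref{T2}(i). The classes \eqref{anti} with $q=2^ib$, $i\in\N$, are invariant under rotations. They contain no nonzero radial function, and any two of them intersect only in $0$. This gives Theorem~\ref{T3}(ii).
\end{proof}

\begin{remark}\label{compare}
\upshape
For $\alpha\in\cA$ and $p<10$, the factorization above shows that solutions lie in $E$. They are precisely the critical points of $\Phi(u)=\frac12\la Lu,u\ra-\frac1p\|u\|_p^p$. So our ground states are the nonzero critical points of least energy, as in \cite{K1,K2}.

For arbitrary $\alpha$ and $p$, the minimax value $\inf_{w\in E\setminus F}\sup_{\R_+w+F}\Phi$ of \cite{K1} is at most $c_{\alpha,m}$. Here $F$ is the nonpositive spectral subspace of $E$, and $\Phi=-\infty$ outside $L^p$. Indeed, let $g\in\mathcal G$ with $\la g,Kg\ra>0$, and let $u=sKg+v$ with $s\ge0$ and $v\in F$. Young's inequality gives
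\[
\Phi(u)\le\tfrac12\la Lu,u\ra-s\la g,u\ra+\tfrac{s^{p'}}{p'}\|g\|_{p'}^{p'}\le-\tfrac{s^2}2\la g,Kg\ra+\tfrac{s^{p'}}{p'}\|g\|_{p'}^{p'},
\]
and it remains to maximize in $s$. Thus the minimax value also vanishes in Theorem~\ref{T2}(iii).
\end{remark}

\begin{lemma}\label{test}
Let $\alpha>1$, $p>2$ and $A>0$. There are $c,\ell_0>0$, independent of $m$, with the following property. If $0<\mu_{\ell,k}\le A$ for a central pair with $\ell\ge\ell_0$, then $\Lambda\ge cM_p(\ell)^{2/p}$.
\end{lemma}

\begin{proof}
Let $R=R_{\ell,k}$ and $g=|R|^{p-2}R\cos\ell\theta$. By \eqref{gap}, the other eigenvalues of $H_\ell$ have modulus at least $\ell$. So $g\in\mathcal G$ and
\[
\pi^{-1}\la g,Kg\ra\ge A^{-1}\|R\|_p^{2p}-\ell^{-1}\|R\|_\infty^{p-2}\|R\|_p^p .
\]
Lemma~\ref{efun} gives $\|R\|_\infty^{p-2}\le C\ell^{(p-2)/6}\le C\ell^{1/3}\|R\|_p^p$, so the first term dominates for large $\ell$. Since $\|g\|_{p'}^2\le C\|R\|_p^{2p-2}$, we obtain $\Lambda\ge c\|R\|_p^2$.
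\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii) and (iii)]
The first case of (iii) is Proposition~\ref{sharp}. The second follows from Lemmas~\ref{arith}(ii) and~\ref{test}, because $M_p(\ell)\to\infty$ for $p\ge4$.

For (ii), consider $\ell\in b\N$ and $k=\rho\ell$. By \eqref{exp} with $m=0$,
\[
j_{\ell,k}^2-\alpha^2\ell^2=-\Gamma\ell/4+O(1).
\]
Given a large $m$, take the largest such $\ell$ with $\mu_{\ell,k}>0$. Then $\ell\asymp m$ and $\mu_{\ell,k}\le A(\alpha)$. By Lemma~\ref{test},
\begin{equation}\label{level}
\Lambda\ge cM_p(m)^{2/p},\qquad\text{and in particular}\quad c_{\alpha,m}\le C .
\end{equation}
For $p=10$ this gives $\Lambda\ge cm^{1/5}$. So Propositions~\ref{endpoint} and~\ref{attain} provide a ground state for large $m$.

We finish with the energy comparison of \cite{K1}. A radial solution $u\ne0$ solves $-\Delta u+mu=|u|^{p-2}u\in H^{-1}(\B)$, and thus lies in $H_0^1(\B)$. The rescaled Sobolev inequality on $\R^2$ gives
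\[
\|u\|_p^p=\|\nabla u\|_2^2+m\|u\|_2^2\ge cm^{2/p}\|u\|_p^2 .
\]
Its energy is therefore at least $cm^{2/(p-2)}$, which exceeds the bound \eqref{level} for large $m$.
\end{proof}

\section{Solutions for Almost Every Velocity}\label{S6}

Fix $p>2$, $m\in\R$ and a compact interval $\cJ\subset(1,\infty)$ on which $\Theta+m\ne0$. Throughout this section, constants depend only on $p,m,\cJ$. We take $\eps>0$ small in terms of these data, and then $q\in\N$ large in terms of the data and $\eps$. Set
\begin{gather*}
\delta_0=\min\{1,p-2\},\qquad\delta=\delta_0/20,\qquad\tau=\delta/10,\\
\mathcal C_q=\{\alpha>1:\ \dist(d\rho(\alpha),\Z)\ge d^{-1-\tau}\text{ for all integers }d\ge q\}.
\end{gather*}
The sets $\mathcal C_q$ increase with $q$, and their union has full measure by the Borel--Cantelli lemma.

Given $(q,k_0)$, we use $\lambda=\mu_{q,k_0}\in I:=[\eps,\eps+\eps^2)$ as parameter. That is,
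\[
\alpha=\alpha(\lambda)=q^{-1}(j_{q,k_0}^2+m-\lambda)^{1/2},
\]
and we write $L_\lambda$ for the corresponding operator.

\begin{proposition}\label{local}
Suppose that $\alpha(I)\subset\cJ$, and let $I_0=\{\lambda\in I:\alpha(\lambda)\in\mathcal C_q\}$. There is a Borel set $I_\infty\subset I_0$ with $|I_0\setminus I_\infty|\le|I|/2$ such that, for $\lambda\in I_\infty$, problem \eqref{eq} has a solution $u\in H_0^1(\B)\cap C(\overline\B)$ satisfying \eqref{anti} and $0<\|u\|_p^{p-2}\le C\eps$.
\end{proposition}

We work with functions $v=\sum_{n\text{ odd}}v_n(r)e^{iny}$, where $y=q\theta$. From now on $P_N$ projects onto $|n|\le N$. On the $n$-th mode we have $L_\lambda-L_{\lambda'}=(\lambda-\lambda')n^2$.

For odd $n>0$, choose $k(n)$ minimizing $|j_{nq,k}-\alpha nq|$, taking the smaller index in case of a tie. This minimum is bounded by Lemma~\ref{eval}, and $k(1)=k_0$. Write $\mu_{\pm n}$, $R_{\pm n}$ and $\xi_n$ for the quantities belonging to the pair $(nq,k(n))$. They depend on $\lambda$.

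\begin{lemma}\label{sep}
There is $c_0>0$ with the following properties. For $\lambda\in I_0$ let
\[
S=\{n\text{ odd}:\ |n|>c_0q,\ |\mu_n|<|n|^\tau\}.
\]
Then $|\mu_n|\ge c|n|^\tau$ for odd $n\notin S$ with $|n|\ge3$. Moreover,
\[
|n-n'|\ge c\max\{|n|,|n'|\}^{1-3\tau}\quad\text{for distinct }n,n'\in S,\qquad\sum_{n\in S}|n|^{-4\tau}\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{size}, $|\xi_1|\le C/q$. Choose $c_0$ so that $|n\xi_1|\le\frac14$ for $n\le c_0q$. For odd $n$,
\[
\xi_n=n\xi_1+k(n)-nk_0+\tfrac{n-1}4\in n\xi_1+\tfrac12\Z .
\]
Let $3\le n\le c_0q$. If $|\xi_n|\ge\frac14$, then $|\mu_n|\ge cnq$. Otherwise $\xi_n=n\xi_1$, and applying \eqref{exp} to $\mu_n$ and to $\mu_1=\lambda$ gives
\[
\mu_n=-(n^2-1)(\Theta+m)+O\big(n^2(\eps+q^{-1})\big).
\]
Then $|\mu_n|\ge cn^2$. This proves the first claim.

Now let $0<n<n'$ belong to $S$. By \eqref{size}, both $|\xi_n|$ and $|\xi_{n'}|$ are at most $Cn^{\tau-1}/q$. Since $\alpha\in\mathcal C_q$,
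\[
((n'-n)q)^{-1-\tau}\le\dist((n'-n)q\rho,\Z)\le Cn^{\tau-1}/q .
\]
As $q\le Cn$, we get $n'-n\ge cn^{1-3\tau}$, and therefore also $n'-n\ge c(n')^{1-3\tau}$. For indices of opposite sign the separation is obvious. Consequently $S\cap[N,2N]$ has at most $CN^{3\tau}$ elements, which gives the last claim.
\end{proof}

We next introduce norms in which all estimates are uniform in $q$. Put
\begin{gather*}
\phi=\pi^{-1/2}R_1(r)\cos y,\qquad M=\|\phi\|_p^p\asymp M_p(q),\\
\omega(r)=\big(|r-q/j_{q,k_0}|+q^{-2/3}\big)^{-1/4},\qquad\Omega=1+\omega^{p-2}/M .
\end{gather*}
Then $\omega\ge c$ and $1\le\Omega\le Cq^{1/3}$. Define
\begin{gather*}
[w]_n=\|\Omega^{1/2}w\|_2+|n|^{-1/6}\|w/\omega\|_\infty,\\
\|v\|_{(s)}^2=\sum_n|n|^{2s}[v_n]_n^2,\qquad\|g\|_{*,s}^2=\sum_n|n|^{2s}\|\Omega^{-1/2}g_n\|_2^2 .
\end{gather*}
None of these objects depends on $\lambda$.

\begin{lemma}\label{mode}
For odd $n>0$ we have $[R_n]_n\le C$. If $H_{nq}w=g$ and $w^\perp=w-\la w,R_n\ra R_n$, then
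\[
[w^\perp]_n\le Cn^{-2/3}\|\Omega^{-1/2}g\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\ell=nq$ and $r_n=\ell/j_{\ell,k(n)}=1/\alpha+O(1/q)$. Then $\omega\asymp(|r-r_n|+q^{-2/3})^{-1/4}$. Lemma~\ref{efun} gives $|R_n|\le Cn^{1/6}\omega$ and
\[
\int_0^1\omega^{p-2}R_n^2\,r\,dr\le C\int_0^1(s+q^{-2/3})^{-\frac{p-2}4}s^{-\frac12}ds\le CM_p(q).
\]
This is the first claim.

For $k\ne k(n)$ we have $|j_{\ell,k}-\alpha\ell|\ge\pi/2$, so $|\mu_{\ell,k}|\ge j_{\ell,k}\ge\ell$. Hence $h=w^\perp$ satisfies $\|h\|_2\le\ell^{-1}\|g\|_2$ and
\[
\|h\|_\infty^2\le2\int_0^1|hh'|\,dr\le\frac1\ell\int_0^1\Big(|h'|^2+\frac{\ell^2}{r^2}|h|^2\Big)r\,dr\le\frac1\ell\|g\|_2^2 .
\]
Since $\|g\|_2\le Cq^{1/6}\|\Omega^{-1/2}g\|_2$, we obtain
\[
[h]_n\le C\big(q^{1/3}\ell^{-1}+n^{-1/6}q^{1/6}\ell^{-1/2}\big)\|\Omega^{-1/2}g\|_2 ,
\]
which implies the second claim.
\end{proof}

We shall solve
\[
L_\lambda v=f(v):=\eps M^{-1}|v|^{p-2}v
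\]
in the set $\mathcal B$ of real functions $v$ which are even in $y$ and satisfy $\|v-\phi\|_{(3/4)}\le\eps^{1/2}$. The Cauchy--Schwarz inequality gives
\[
\sum_n|n|^{1/20}\|v_n/\omega\|_\infty\le C\|v\|_{(3/4)}.
\]
So for $v\in\mathcal B$ the function $v/\omega$ is uniformly bounded and uniformly $\frac1{20}$-H\"older continuous in $y$. The potential $W[v]:=f'(v)$ is therefore even and $\pi$-periodic in $y$, and for $v,\tilde v\in\mathcal B$
\begin{equation}\label{pot}
\|W[v](r,\cdot)\|_{C^\delta}\le C\eps\,\Omega(r),\qquad|W[v]-W[\tilde v]|\le C\eps\,\Omega\,\|v-\tilde v\|_{(3/4)}^{\delta_0}.
\end{equation}
Since $C^\delta$ functions are multipliers on $H^\tau(S^1)$, it follows that
\begin{equation}\label{mult}
\|W[v]h\|_{*,s}\le C\eps\|h\|_{(s)}\qquad(s=0,\tau).
\end{equation}
The Fourier coefficients in $y$ satisfy $|W[v]_d|\le C\eps\,\Omega\,(1+|d|)^{-\delta}$. We put $V_n[v]:=\la W[v]_0R_n,R_n\ra$, so that $|V_n[v]|\le C\eps$. Let $\Pi$ be the orthogonal projection onto the span of $R_1e^{\pm iy}$.

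\begin{lemma}\label{linear}
Let $\lambda\in I_0$, $v\in\mathcal B$ and $N\ge1$. Assume that
\begin{equation}\label{nonres}
|\mu_n-V_n[v]|\ge\tfrac12|n|^{-\tau}\qquad\text{for }n\in S,\ |n|\le N,
\end{equation}
and let $\mathcal L=L_\lambda-P_NW[v]$ act on the range of $P_N$. If $\mathcal Lh=g$, then
\begin{equation}\label{lin1}
\|h-\Pi h\|_{(0)}\le C\eps\|\Pi h\|_{(0)}+C\|g\|_{*,\tau}.
\end{equation}
On even functions $\mathcal L$ is invertible, and
\begin{equation}\label{lin2}
\|\mathcal L^{-1}g\|_{(0)}\le CN^\tau\|g\|_{*,0}+C\eps^{-1}|\la g,\phi\ra| .
\end{equation}
\end{lemma}

\begin{proof}
Write $W=W[v]$ and $h=\Pi h+h^{S}+h^{R}$, where $h^S=\sum_{n\in S}d_nR_ne^{iny}$ and $d_n=\la h_n,R_n\ra$. Lemmas~\ref{sep} and~\ref{mode} and \eqref{mult} give
\[
\|h^R\|_{(\tau)}\le C\|Wh+g\|_{*,0}\le C\eps\|h\|_{(0)}+C\|g\|_{*,0}.
\]
For $n\in S$ with $|n|\le N$, the equation implies
\[
(\mu_n-V_n[v])d_n=\sum_{n'\in S\setminus\{n\}}\la W_{n-n'}R_{n'},R_n\ra d_{n'}+\big\la\big(W(\Pi h+h^R)+g\big)_n,R_n\big\ra .
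\]
We divide by $\mu_n-V_n[v]$ and use \eqref{nonres}. Since $\delta(1-3\tau)\ge9\tau$, Lemma~\ref{sep} shows that the resulting off-diagonal matrix has squared Hilbert--Schmidt norm at most
\[
C\eps^2\sum_{n\ne n'\in S}|n|^{2\tau}|n-n'|^{-2\delta}\le C\eps^2\sum_{n,n'\in S}|n|^{-7\tau}|n'|^{-9\tau}\le C\eps^2 .
\]
It can thus be absorbed, and \eqref{mult} yields
\[
\|h^S\|_{(0)}\le C\|(d_n)\|_{\ell^2}\le C\eps\big(\|\Pi h\|_{(0)}+\|h^R\|_{(\tau)}\big)+C\|g\|_{*,\tau}.
\]
Adding the two estimates and absorbing once more gives \eqref{lin1}.

If $h$ is even, then $\Pi h=a\phi$ for some scalar $a$, and
\[
(\lambda-\la W\phi,\phi\ra)a=\la W(h-\Pi h)+g,\phi\ra .
\]
We have $\la W[\phi]\phi,\phi\ra=(p-1)\eps$. By \eqref{pot}, the factor on the left is therefore $(2-p)\eps+O(\eps^{1+\delta_0/2})$. Hence $|a|\le C\|h-\Pi h\|_{(0)}+C\eps^{-1}|\la g,\phi\ra|$. Combining this with \eqref{lin1} and $\|g\|_{*,\tau}\le N^\tau\|g\|_{*,0}$ gives the bound in \eqref{lin2}. In particular, $\mathcal L$ is injective on even functions. It is self-adjoint with compact resolvent, so it is invertible there.
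\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Divide $I$ into $4^i$ equal half-open intervals, called cells of level $i$. Let $D_i(\lambda)$ be the one containing $\lambda$. We construct Borel sets $I_0\supset I_1\supset\cdots$ and, for each cell $D$ of level $i$ meeting $I_i$, a function $v_D\in\mathcal B$ with $P_{2^i}v_D=v_D$. We start with $v_I=\phi$. For $i\ge1$ we require that, for some $\lambda_D\in D\cap I_i$,
\begin{equation}\label{ind}
L_{\lambda_D}v_D=P_{2^i}f(v_D),\qquad\|v_D\|_{(1)}\le C_1,\qquad\|v_D-v_{D^-}\|_{(3/4)}\le C_2\eps2^{-i/5}.
\end{equation}
Here $D^-$ is the cell of level $i-1$ containing $D$. Once level $i$ is complete, we let $I_{i+1}$ be the set of $\lambda\in I_i$ such that
\begin{equation}\label{good}
|\mu_n-V_n[v_{D_i(\lambda)}]|\ge n^{-\tau}\qquad\text{for all odd }n\in(2^i,2^{i+1}]\text{ with }n>c_0q .
\end{equation}

\medskip
\textbf{Step 1: The induction.}
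Let $D$ be a cell of level $i\ge1$ meeting $I_i$, and choose $\lambda=\lambda_D\in D\cap I_i$. Put $N=2^i$ and $v=v_{D^-}$. For $l<i$ and $n\in(2^l,2^{l+1}]$, we obtain from \eqref{ind} and \eqref{pot} that
\begin{equation}\label{drift}
|V_n[v]-V_n[v_{D_l(\lambda)}]|\le C\eps\,(C_2\eps n^{-1/5})^{\delta_0}\le\tfrac12n^{-\tau}.
\end{equation}
So \eqref{good} implies \eqref{nonres}, and Lemma~\ref{linear} applies.

The residual $g=P_Nf(v)-L_\lambda v$ satisfies
\begin{equation}\label{res}
\|g\|_{*,0}\le C(1+C_1)\eps N^{-1},\qquad|\la g,\phi\ra|\le C\eps^2N^{-2}.
\end{equation}
For $i=1$ this follows from $g=P_2f(\phi)-\lambda\phi$ and $\la g,\phi\ra=\eps-\lambda$. For $i\ge2$ we have
\[
g=(P_N-P_{N/2})f(v)+(\lambda-\lambda_{D^-})\partial_y^2v .
\]
The first term is orthogonal to $\phi$, and its norm is at most $2N^{-1}\|W[v]\partial_yv\|_{*,0}\le C\eps N^{-1}C_1$. For the second term we use $|\lambda-\lambda_{D^-}|\le4\eps^2N^{-2}$ and $\|\partial_y^2v\|_{*,0}\le NC_1$. This proves \eqref{res}.

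By \eqref{lin2} and \eqref{res}, $\|\mathcal L^{-1}g\|_{(0)}\le\frac12C_2\eps N^{\tau-1}$ with $C_2=C(1+C_1)$. Consider the map
\[
h\mapsto\mathcal L^{-1}\big(g+P_N(f(v+h)-f(v)-W[v]h)\big)
\]
on the real even functions $h=P_Nh$ with $\|h\|_{(0)}\le C_2\eps N^{\tau-1}$. On this ball $\|h\|_{(3/4)}\le C_2\eps N^{-1/5}$. Summing over the previous levels, we see that $v+h\in\mathcal B$. By \eqref{pot} and \eqref{lin2}, the Lipschitz constant of the map in $\|\cdot\|_{(0)}$ is at most
\[
C(N^\tau+\eps^{-1})\,\eps\,(C_2\eps N^{-1/5})^{\delta_0}\le\tfrac12 .
\]
So the map is a contraction of the ball into itself. Its fixed point $h$ defines $v_D=v+h$, which has the first and third properties in \eqref{ind}.

Estimate \eqref{drift} holds for $v_D$ as well, so Lemma~\ref{linear} also applies to $v_D$. The function $z=\partial_yv_D$ solves $L_\lambda z=P_N(W[v_D]z)$. Hence \eqref{lin1} gives
\[
\|v_D\|_{(1)}=\|z\|_{(0)}\le C\|\Pi z\|_{(0)}\le C\|v_D\|_{(3/4)}\le C .
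\]
This constant does not depend on $C_1$ or $C_2$, and we take it as $C_1$. Then $C_2$ is determined, and $\eps$ is chosen afterwards. This closes the induction.

\medskip
\textbf{Step 2: The measure estimate.}
Suppose that \eqref{good} fails for $n$ and $k(n)=k$. Then $|\mu_{nq,k}|\le2$. For fixed $(n,k)$, the function $\mu_{nq,k}$ is affine in $\lambda$ with slope $n^2$. So this inequality confines $\lambda$ to an interval of length $4n^{-2}$. Since $n>2^i$, that interval meets at most $C\eps^{-2}$ cells of level $i$. On each cell the number $\la W[v_D]_0R_{nq,k},R_{nq,k}\ra$ is constant, so we remove a set of measure at most $2n^{-2-\tau}$ from it.

By \eqref{gap}, for given $n>c_0q$ at most $1+(4+n^2)/(nq)\le Cn/q$ indices $k$ occur. Thus $I_\infty=\bigcap_iI_i$ satisfies
\[
|I_0\setminus I_\infty|\le C\eps^{-2}q^{-1}\sum_nn^{-1-\tau}\le\eps^2/2=|I|/2
\]
for large $q$.

\medskip
\textbf{Step 3: The limit.}
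Let $\lambda\in I_\infty$. By \eqref{ind}, the functions $v_{D_i(\lambda)}$ converge in $\|\cdot\|_{(3/4)}$, and hence uniformly, to some $v\in\mathcal B$. Also $\lambda_{D_i(\lambda)}\to\lambda$. Each of these functions lies in $H^2(\B)\cap H_0^1(\B)$. Testing its equation with the function itself and using the bound $C_1$, we see that they are bounded in $H_0^1(\B)$.

Therefore $v\in H_0^1(\B)\cap C(\overline\B)$ solves $L_\lambda v=f(v)$, and $v\ne0$ since $v\in\mathcal B$. The function $u=(\eps/M)^{1/(p-2)}v$ solves \eqref{eq} and satisfies \eqref{anti}. Finally, $|v|\le C\omega$ gives $\|v\|_p^p\le CM$, so $\|u\|_p^{p-2}\le C\eps M^{-2/p}\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
Fix a small $\eps$. Let $\mathcal O_\eps$ be the union of the sets $\alpha(I_\infty)$ over all pairs $(q,k_0)$ to which Proposition~\ref{local} applies. We claim that this Borel set has full measure in $\cJ$.

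Otherwise $Z=(\cJ\cap\mathcal C_{q_1})\setminus\mathcal O_\eps$ has positive measure for some $q_1$. Let $\alpha_*\in Z$ be a Lebesgue density point of $Z$ in the interior of $\cJ$. As $\rho(\alpha_*)$ is irrational, Lemma~\ref{arith}(ii) provides pairs $(q,k_0)$ with $q\to\infty$ for which $j_{q,k_0}^2-\alpha_*^2q^2$ stays bounded. The corresponding intervals $\alpha(I)$ lie within distance $O(q^{-2})$ of $\alpha_*$ and have length at least $c\eps^2q^{-2}$. Hence
\[
|Z\cap\alpha(I)|/|\alpha(I)|\to1 .
\]
On the other hand, $Z\cap\alpha(I)\subset\alpha(I_0\setminus I_\infty)$ for large $q$. The derivative of $\lambda\mapsto\alpha(\lambda)$ is constant on $I$ up to a factor $1+o(1)$. So Proposition~\ref{local} bounds the same ratio by $\frac12+o(1)$, a contradiction.

Now let $\eps$ run through a sequence tending to zero. For almost every $\alpha\in\cJ$ we obtain nonzero solutions with energies tending to zero, and they are nonradial by \eqref{anti}. Since $\Theta+m$ has at most one zero, countably many intervals $\cJ$ cover $(1,\infty)$ up to one point. This completes the proof.
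\end{proof}

\end{document}
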